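# Foundation Tensor Networks with Provable Accuracy at Subexponential Bond Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foundation tensor networks (FTNs) map a lattice Hamiltonian directly to a projected entangled pair state (PEPS). Their accuracy has so far been established only numerically, on small lattices. Without a spectral gap, existing theory guarantees an energy error ε per site only at a bond dimension exponential in 1/ε. We construct an explicit FTN for the two-dimensional quantum Edwards-Anderson model whose mean error is O(ε) at bond dimension exp Õ(ε^{-2/3}). It is trained once on small systems and applies to arbitrarily large ones, including at the critical field. The same bond dimension suffices for every bounded nearest-neighbor qubit Hamiltonian on the square lattice. The proof replaces imaginary-time evolution by a polynomial of low degree in each block of the lattice, then folds that polynomial exactly into a planar network. It also extends to two dimensions the low-temperature bond dimension exp Õ(β^{2/3}) known for spin chains.

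## I. Introduction

Quantum spin glasses are costly to simulate because each disorder realization has its own ground state. Studies of the two-dimensional glass transition have therefore relied on extensive Monte Carlo calculations [1–3]. Foundation models reduce this cost by learning one map from Hamiltonians to states [4]. Grimm and Lindsey [5] introduced the FTN, in which this map outputs PEPS cores. They trained a transformer at bond dimension χ = 2 on lattices of side L ≤ 10. Their benchmarks leave open what accuracy an FTN can guarantee as L grows, and at what bond dimension.

The strongest rigorous results require a spectral gap. These include guarantees for learning ground-state properties [6] and the recent existence theorem for PEPS of bond dimension polynomial in L [7]. Assuming a Rényi area law instead, Huang obtained χ = e^{O(1/ε)} for local error ε [8]. Neither hypothesis is known to hold near the glass transition.

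Without such hypotheses, the best bound we know comes from thermal states. Molnár et al. approximate a Gibbs state on n sites to error δ by a projected entangled pair operator (PEPO) with χ = (n/δ)^{O(β)} [9]. Applied to patches of side 1/ε, this gives ln χ = O(ε⁻¹ ln ε⁻¹) for energy error ε per site. Kuwahara, Alhambra, and Anshu lowered the temperature exponent from 1 to 2/3 for chains, and left the corresponding PEPO bound as an open problem [10].

In this paper, we obtain the exponent 2/3 in two dimensions and use it to build an FTN with a size-independent error bound. The generator is an explicit arithmetic circuit that needs no optimization at inference. Our results are asymptotic, and we report no simulations.

## II. The Quantum Edwards-Anderson Model

On an open L × L lattice with N = L² sites, the model is

$$
H(\mathbf J)=\sum_{\langle a,a'\rangle}J_{aa'}Z_aZ_{a'}-\Gamma\sum_a X_a, \tag{1}
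$$

with independent standard Gaussian couplings. Conjugation by ∏Z_a gives the sign convention of Ref. [5].

More generally, we call H = Σ_t h_t *normalized* if it has one Hermitian term for each site and each nearest-neighbor bond, with ‖h_t‖ ≤ 1. It is of *Ising type* if the bond terms are diagonal and the site terms are nonpositive multiples of X_a. We write E₀(H) for the ground energy and |+⟩ for the normalized uniform superposition. The error per site of a state is

$$
e(\Psi)=\frac1N\left[\frac{\langle\Psi|H|\Psi\rangle}{\langle\Psi|\Psi\rangle}-E_0(H)\right].
$$

All implied constants are absolute, and Õ hides logarithmic factors.

## III. Amortized Sampling with Guarantees

Our main result is an FTN whose resources per site do not depend on L.

**Theorem 1.** For all sufficiently small ε, there is a generator (**J**, Γ) ↦ Ψ_**J** trained on the ground energies of Õ(ε⁻²) disorder samples, each on a rectangle with sides Õ(ε^{-2/3}). With probability at least 1 − ε over the training samples, its output is a PEPS satisfying

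$$
\mathbb E_{\mathbf J}\,e(\Psi_{\mathbf J})\le17\varepsilon,\qquad \ln\chi=O\big(\varepsilon^{-2/3}\ln^7\varepsilon^{-1}\big)
$$

for every L ≥ 1/ε and every 0 ≤ Γ ≤ 16√(ln ε⁻¹). Each core is a polynomial in the couplings within distance Õ(ε^{-2/3}) and takes exp Õ(ε^{-2/3}) arithmetic operations to evaluate.

The bound on χ does not rely on disorder or on the Ising form.

**Theorem 2.** For 0 < ε ≤ 1/8 and L ≥ 1/ε, every normalized Hamiltonian has a PEPS with e(Ψ) ≤ 17ε and ln χ = O(ε^{-2/3} ln⁶ ε⁻¹).

Both follow from an operator approximation. Given β ≥ 1, let ℓ be the power of two with β^{2/3} ≤ ℓ < 2β^{2/3}. Take a rectangle with n sites and both sides at least ℓ. Divide it by horizontal and vertical lines into *blocks* with sides in [ℓ, 2ℓ). Let H_b be the sum of the terms inside block b, and choose numbers u_b with

$$
0\le E_0(H_b)-u_b\le4\ell. \tag{2}
$$

**Theorem 3.** Let H be normalized, 0 < δ ≤ 1/2, and 𝓛 = ln(nβ/δ). There is a PEPO K with

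$$
\|K-e^{-\beta H}\|_*\le\delta\,\|e^{-\beta H}\|_*,\qquad \ln\chi=O(\beta^{2/3}\mathcal L^6), \tag{3}
$$

where ‖·‖_* is the Hilbert-Schmidt norm. For H of Ising type, Eq. (3) also holds with ‖O‖_* = ‖O|+⟩‖. Given the u_b, each core is a polynomial in the coefficients of the terms within distance O(ℓ), computable in exp O(β^{2/3}𝓛⁶) operations.

In particular, KK† approximates e^{-2βH} to relative trace-norm error 3δ. This improves on Ref. [9] once β exceeds a fixed power of 𝓛. It attains the temperature dependence proposed in Ref. [10], though not the proposed dependence on n.

## IV. Block Polynomial Filtering

We first approximate e^{-βH} by a polynomial that uses few terms from each block. Polynomial filters were used to bound entanglement across a single cut in Refs. [10, 11]. Here we must control the degree in all blocks at once.

### The filter

Assign two *groups* of terms to each block b. The interior group consists of the terms of H_b and has shift u_b. The boundary group consists of the bonds from b to its right and upper neighbors and has shift −4ℓ. For a group G with Hamiltonian H_G and shift u_G, put A_G = H_G − u_G. Then 0 ≤ A_G ≤ 28ℓ² for every group, and A_G ≤ 8ℓ for boundary groups. Define

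$$
F(\mathbf z)=\exp\Big(-\beta\sum_Gz_GA_G\Big),\qquad Y=28\beta\ell^2.
$$

For 0 < η < 1, some polynomial of degree

$$
O\Big(\sqrt{\max\{Y,\ln\eta^{-1}\}\,\ln\eta^{-1}}\Big)
$$

is within η of e^{-y} on [0, Y] [12, Theorem 4.1]. Integrating it gives a polynomial p for which f(y) = p(y) − e^{-y} satisfies f(0) = 0 and |f′| ≤ η on [0, Y].

Extend f evenly with period 2Y. Its mean is at most Yη in magnitude. Parseval's identity for f′ and the Cauchy-Schwarz inequality bound the absolute sum of the other Fourier coefficients by Yη/√3. Hence

$$
f(y)=\sum_{j\in\mathbb Z}f_je^{-i\pi jy/Y},\qquad \sum_j|f_j|\le2Y\eta.
$$

Let 𝒟_G apply p(−∂/∂z_G) and then set z_G = 0. On any function e^{-z_G y} with y ∈ [0, Y],

$$
\mathcal D_G=(\,\cdot\,)\big|_{z_G=1}+\sum_jf_j\,(\,\cdot\,)\big|_{z_G=i\pi j/Y}. \tag{4}
$$

This identity also holds on F, in all variables simultaneously. Indeed, F is the locally uniform limit of the Trotter products [∏_G e^{-βz_GA_G/m}]^m. Inserting spectral projectors writes each product as a finite combination of functions exp(−Σ z_G y_G) with y_G ∈ [0, Y]. The products have operator norm at most one when all Re z_G ≥ 0, so dominated convergence applies.

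### The error

Expanding ∏_G 𝒟_G F by Eq. (4) gives F(**1**) plus error terms. In each error term, z_G is imaginary for G in a nonempty set S and equals one otherwise. We claim that every such **z** satisfies

$$
\|F(\mathbf z)\|_*\le\Omega^{|S|}\|F(\mathbf 1)\|_*,\qquad \Omega=2^{2\ell^2}e^{20\beta\ell}. \tag{5}
$$

Let 𝓑 be the set of blocks whose interior group lies in S. Its Hilbert space has dimension d ≤ 2^{4ℓ²|S|}. Obtain A_out from Σ_{G∉S} A_G by deleting all bonds that touch 𝓑. Fewer than 8ℓ bonds leave each block, so

$$
\sum_{G\notin S}A_G=A_{\rm out}+V',\qquad \sum_GA_G=A_{\rm out}+\sum_{b\in\mathcal B}(H_b-u_b)+V,
$$

with ‖V‖, ‖V′‖ ≤ 8ℓ|S|. Let 𝒵 be the value of ‖e^{-βA_out}‖_* on the sites outside 𝓑.

For the Hilbert-Schmidt norm, Bernstein's inequality tr(e^B e^{B†}) ≤ tr e^{B+B†}, valid for every square matrix B [13], removes the imaginary terms. Weyl's eigenvalue inequality and Eq. (2) then give

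$$
\|F(\mathbf z)\|_*\le e^{8\beta\ell|S|}\sqrt d\,\mathcal Z,\qquad \|F(\mathbf 1)\|_*\ge e^{-12\beta\ell|S|}\mathcal Z.
$$

For the Ising case, Trotterize F(**z**) and fix the history of the spins outside 𝓑. The factors e^{-βA_out/m} give this history a nonnegative weight. The remaining factors are unitaries on 𝓑, diagonal phases, and the diagonal matrices e^{-βV′/m}. Their product is an operator on 𝓑 of norm at most e^{8βℓ|S|}. Summing over histories with a common endpoint gives

$$
\|F(\mathbf z)\|_*\le e^{8\beta\ell|S|}\mathcal Z.
$$

In F(**1**), all history weights are nonnegative, and the diagonal term V reduces each by a factor of at most e^{8βℓ|S|}. A nonnegative ground state of Σ_{b∈𝓑} H_b has overlap at least d^{-1/2} with |+⟩. Therefore

$$
\|F(\mathbf 1)\|_*\ge e^{-12\beta\ell|S|}d^{-1/2}\mathcal Z.
$$

This proves Eq. (5) in both cases.

Now set

$$
K=e^{-\beta\sum_Gu_G}\prod_G\mathcal D_GF,\qquad \eta=\frac{\delta}{8nY\Omega}.
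$$

There are at most 2n groups, so the relative error of K is at most (1 + 2YηΩ)^{2n} − 1 ≤ δ. Since ln η⁻¹ = O(βℓ𝓛), the degree of p is

$$
k_*=O(\beta\ell^{3/2}\mathcal L). \tag{6}
$$

### Exact discretization

Writing [**z**^**k**] for a Taylor coefficient, the Leibniz rule gives

$$
K=\sum_{\mathbf k}\prod_Gc_G(k_G)\,[\mathbf z^{\mathbf k}]\,e^{-\beta\sum_Gz_GH_G},\qquad c_G(k)=(-1)^ke^{-\beta u_G}p^{(k)}(-\beta u_G). \tag{7}
$$

The weights c_G(k) vanish for k > k_*. They can be very large, so we discretize Eq. (7) without error, using the extrapolation behind multi-product formulas [14].

Let G(t) be the group of term t. Let B_j be the degree-j part of the ordered product ∏_t(1 − βz_{G(t)}h_t). For k ≥ 1, the degree-k part of [∏_t(1 − βz_{G(t)}h_t/m)]^m is

$$
\sum_{s=1}^k m^{-k}\binom ms\sum_{\substack{j_1+\dots+j_s=k\\ j_i\ge1}}B_{j_1}\cdots B_{j_s}.
$$

This is a polynomial in 1/m of degree less than k. Its value at 1/m = 0 is B₁^k/k!, the degree-k part of the exponential. Only total degrees up to m_* = 2nk_* enter Eq. (7). Lagrange interpolation therefore gives scalars γ_m with

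$$
K=\sum_{m=1}^{m_*}\gamma_mK_m, \tag{8}
$$

where K_m is Eq. (7) with the exponential replaced by the m-fold product.

Each K_m is a sum over circuits with M ≤ 3nm_* layers. In each layer, one specified gate −βh_t/m is either present or absent. A circuit with k_G gates from each group G has weight ∏c_G(k_G).

Call a pair (site, layer) *active* if a gate acts there. In a circuit of nonzero weight, a block has at most 2k_* active pairs from its interior group and 3k_* from boundary groups. It therefore has at most λℓ² active pairs, where

$$
\lambda=5k_*/\ell^2+\ell=O(\beta^{2/3}\mathcal L). \tag{9}
$$

## V. Adaptive Network Folding

Equation (9) bounds only the average number of gates per site. The gates may concentrate on a few bonds, and the concentration differs between circuits. We therefore give each circuit its own balanced layout, and arrange that a single PEPO counts every circuit exactly once. The layouts use recursive separators, as in the theory of VLSI graph layout [15].

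**Folding lemma.** Each K_m is exactly a PEPO with ln χ = O(λ𝓛⁵).

### The space-time network

Regard the pairs (site, layer) as vertices. *Time wires* join consecutive layers and carry spin values. The open time wires at the two ends are the physical indices.

Expand each bond gate as Σ_{α=1}^4 O_α ⊗ O′_α, with O_α ranging over the Pauli basis. Join its two vertices by a *space wire* carrying α if the gate is present and 0 otherwise. The presence of a one-site gate is an internal variable of its vertex. The weight of a vertex is the matrix element of the operator acting there.

A *token* is a wire together with its value, except that space wires of value 0 give no token. The *profile* φ of a vertex set U counts its active vertices in each row and each column of each block. It also counts its gates from each group, with each gate assigned to one vertex in the block that owns the group. Profiles add over disjoint sets.

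Let T(U, φ, W) be the product of the vertex weights in U, summed over internal assignments with profile φ and boundary tokens W. Set T = 0 if W repeats a wire, omits a boundary time wire, or contains a wire that does not leave U. For U = U₁ ⊔ U₂,

$$
T(U,\varphi,W)=\sum_{\varphi_1+\varphi_2=\varphi}\ \sum_{W_0}T(U_1,\varphi_1,W_1\cup W_0)\,T(U_2,\varphi_2,W_2\cup W_0). \tag{10}
$$

Here W_i is the part of W attached to U_i, and W₀ ranges over token sets on the cut. The choice of cut may depend on φ. We write g for the number of active vertices of U, w = |W|, and c = |W₀|.

### Cells with few boundary tokens

Fix the profile of the whole network, with at most λℓ² active vertices per block. We enlarge each block b to a rectangle R_b inside its 3 × 3 neighborhood of blocks.

The leftmost column of R_b is chosen among the columns of the block to the left of b. Take the one with the fewest active vertices in the three block rows around b. This column has at most 3λℓ active vertices there, which bounds the number of tokens crossing that side. Choose the other three sides in the same way. Use the lattice boundary when there is no neighboring block, and break all ties by a fixed order.

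Order the blocks, and let the *cell* C_b consist of the sites of R_b that lie in no earlier rectangle. The cells partition the lattice. A wire leaving C_b crosses the boundary of one of at most 25 rectangles, and C_b has at most 72ℓ² physical indices. Thus, in every nonzero term, the *root* U = C_b × {1, …, M} satisfies

$$
g\le9\lambda\ell^2,\qquad w\le300\lambda\ell+72\ell^2\le372\lambda\ell. \tag{11}
$$

A matrix element of K_m is the sum of ∏_G c_G times the product of the root tensors T. The sum runs over the total profile, root profiles adding up to it, and tokens shared between roots.

### Recursive splitting

We split each root into a binary tree of *nodes* of the form (C_b ∩ rectangle) × (time interval), starting from the rectangle R_b. Let r ≤ 6ℓ be the longer side of a node's rectangle.

- If g > λr², the time interval has at least two layers, and we halve it. Then c ≤ r² ≤ 6ℓ√(g/λ).
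- If g ≤ λr² and r ≥ 2, we cut the longer side. At least r/4 positions leave both parts of length at most 3r/4. Choose the position whose preceding row or column has the fewest active vertices. Then c ≤ 4g/r ≤ 4√(gλ).

Since ℓ ≤ λ, every nonzero term of Eq. (10) satisfies

$$
c\le6\sqrt{g\lambda}. \tag{12}
$$

The depth of the tree is at most D = ⌈log₂M⌉ + 2⌈log_{4/3}(6ℓ)⌉ = O(𝓛).

### Allocating lattice sites

Put κ = 2000D²λ. Assign a node at depth j the mass and area

$$
\mu=g+\frac{w^2}{\kappa},\qquad v=\Big(1+\frac2D\Big)^{D-j}\frac{\mu}{\kappa}.
$$

In a split, g₁ + g₂ = g and w₁ + w₂ = w + 2c. Equation (12) gives 2c ≤ √(gκ)/D, so

$$
\mu_1+\mu_2\le g+\Big(\frac{w}{\sqrt\kappa}+\frac{\sqrt g}{D}\Big)^2\le\Big(1+\frac2D\Big)\mu.
$$

Together with Eq. (11) and (1 + 2/D)^D ≤ e², this yields

$$
v_1+v_2\le v,\qquad v_{\rm root}<\ell^2,\qquad w\le\kappa\sqrt v. \tag{13}
$$

We stop splitting when v < 1. Such a *leaf* has g, w < κ. The one case not covered by the splitting rules is r = 1 and g ≤ λ. There T vanishes unless w ≤ g + 2, and that condition makes the node a leaf.

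Number the sites of an ℓ × ℓ square in block b along a Hilbert curve, and assign a real coordinate y to site ⌊y⌋. An interval of length at most 4^j lies in two adjacent dyadic squares of side 2^j. Hence an interval of length v ≥ 1 lies in a square of side O(√v).

Give the root the interval [0, v_root]. Give the children of each node consecutive subintervals of lengths v₁ and v₂, starting at its left endpoint. Each node receives w *slots*, equally spaced along its interval. A leaf and all its slots sit at its left endpoint.

By Eq. (13), a site holds at most κ/√v + 1 slots of any given non-leaf node. Since √v ≤ ℓ ≤ κ,

$$
\text{every lattice row or column holds }O(\kappa)\text{ slots of any one node.} \tag{14}
$$

### The cores

The virtual indices carry headers and messages.

A node's *header* lists its rectangle, time interval, profile, and w. It also lists the pairs (g, w) of the nodes on its path to the root and of their siblings, which determine its interval. A header has O((ℓ + D)𝓛) bits.

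Each site stores the root headers and the total-profile entries of all blocks within a fixed number of block spacings. Whenever the interval of a non-leaf node meets a site, that site also stores the headers of both children. A site meets O(1) non-leaf intervals at each depth, so it stores O(D) headers.

Adjacent cores vanish unless their copies of shared data agree. They also check that the profiles add correctly, that the cells and cuts follow the rules above, and that the stated bounds on g, w, and c hold. The sites storing any one item are connected. Consistent assignments therefore correspond one-to-one to choices of the total profile and the trees of headers.

Each slot holds a token on the boundary of its node. Slots are matched as follows:

- Each slot of a non-leaf node is matched to a slot of the child containing the inner end of its wire.
- Each remaining child slot must hold a wire crossing the cut, and is matched to a slot of the sibling.
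- Each root slot is also matched to a slot of the root across its wire, or to the corresponding physical index. Every physical index must be matched.

Matched objects must name each other and hold the same token. A *message* containing the token and both addresses enforces this. It has O(𝓛) bits and travels from the first address, in a fixed ordering, along a row and then a column. Intermediate cores forward it, and each bond index contains the set of messages crossing that bond.

Finally, each leaf contributes T(U, φ, W), with W read from its slots. Each node contributes 1/w! at its left endpoint. One site per block contributes the two weights c_G. Each core sums over its locally stored data.

### Correctness

Fix the header and slot tokens of a node. We claim that its subtree evaluates to T(U, φ, W), apart from the node's own factor 1/w!. This holds at leaves by definition.

At a non-leaf, the matching forces the children's lists to be orderings of W₁ ∪ W₀ and W₂ ∪ W₀. A repeated wire or a missing time wire is inherited by a child and gives zero by induction. Otherwise the tokens are distinct, so the matching is unique. The w₁!w₂! orderings cancel the children's factorials, leaving Eq. (10).

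The same cancellation occurs at the roots. The bounds checked by the cores discard only zero terms. The network therefore equals K_m.

### Bond dimension

The messages of one split stay in a square of side O(√v). A horizontal bond carries only messages that start in its row, and a vertical bond only messages that end in its column. By Eq. (14), one split places O(κ) messages on any bond.

Fix a bond, a depth, and a range 2^j ≤ v < 2^{j+1}. The relevant intervals have disjoint interiors and lie among the O(2^j) sites near that bond, so there are O(1) of them. Summing over depths and j gives O(𝓛²) splits per bond.

Only O(1) roots are near any bond. Their messages to other roots and to physical indices add O(κ). Each bond thus carries O(κ𝓛³) = O(λ𝓛⁵) bits, including headers. This proves the folding lemma. ∎

The sum in Eq. (8) multiplies χ by m_*. With Eq. (9), this gives the bond dimension in Eq. (3).

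A leaf tensor can be computed by enumerating its fewer than κ active vertices and their wire values, then multiplying 2 × 2 matrices along each site. It is a polynomial in the coefficients of the terms within distance O(ℓ). All other data at a site occupy O(λ𝓛⁵) bits and can be enumerated. This proves Theorem 3. ∎

## VI. Training and Validation

We now convert the operator bound into an energy bound. For either choice of ‖·‖_*, the function

$$
\zeta(\beta)=\ln\|e^{-\beta(H-E_0)}\|_*^2
$$

is convex and satisfies ζ(0) − ζ(β) ≤ n ln 2. In the Hilbert-Schmidt case, ζ(0) = n ln 2 and ζ ≥ 0. In the Ising case, ζ(0) = 0 and a ground state has overlap at least 2^{-n/2} with |+⟩.

The filtered state therefore has excess energy −ζ′(β)/2 ≤ n ln 2/(2β). Replacing e^{-βH} by K changes the normalized vector by at most 2δ. Since ‖H‖ ≤ 3n, the excess energy per site is at most

$$
\frac{\ln2}{2\beta}+12\delta. \tag{15}
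$$

In the Ising case, this bound applies to the PEPS K|+⟩. In general it applies to tr(K†HK)/tr(K†K), which is a weighted average of the energies of the nonzero vectors K|σ⟩ over basis states σ. At least one of these PEPS satisfies it.

To remove the dependence on L, we use the standard decomposition into patches [16]. Divide the lattice into rectangles with sides in [P, 2P), where P = ⌈1/ε⌉, and take the product of the patch states. At most 2εN bonds join different patches. Restoring a bond changes both the state energy and the ground energy by at most its norm.

For normalized H, these bonds add at most 4ε to the error per site. Choose β = 1/ε, δ = ε, and u_b = E₀(H_b). Then ℓ ≤ P, 𝓛 = O(ln ε⁻¹), and the total error is below 17ε. This proves Theorem 2. ∎

For a disordered system, diagonalizing every block of every sample would defeat the purpose of an FTN. The tolerance in Eq. (2) makes this unnecessary, because it covers the sample-to-sample fluctuation of the block energy.

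Put Λ = 16√(ln ε⁻¹). We apply Theorem 3 to H(**J**)/Λ on each patch, with β = Λ/ε and δ = ε/Λ. For small ε we again have ℓ ≤ P and 𝓛 = O(ln ε⁻¹).

In the original units, a block's ground energy is a √8 ℓ-Lipschitz function of its couplings in the Euclidean norm. Gaussian concentration gives

$$
\Pr\big(|E_0(H_b)-\mathbb E\,E_0(H_b)|>t\big)\le2e^{-t^2/(16\ell^2)}. \tag{16}
$$

The same energy is 4ℓ²-Lipschitz in Γ.

Training consists of filling a table. For each of the ℓ² block shapes, and each field on a grid of spacing Λ/(8ℓ) in [0, Λ], draw one disorder sample and record its ground energy. There are O(ℓ³) = O(ε⁻² ln ε⁻¹) entries, obtainable by exact diagonalization at a one-time cost exp O(ℓ²).

By Eq. (16), each entry is within Λℓ/2 of its mean except with probability 2ε⁴. With probability at least 1 − ε, all entries have this property. The entry Ē at the nearest grid field is then within Λℓ of the mean block energy for every Γ ∈ [0, Λ].

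At inference, the generator sets u_b = Ē/Λ − 2ℓ and outputs the cores of K|+⟩ on each patch. Call a patch *typical* if all its couplings have magnitude at most Λ and all its block energies are within Λℓ of their means. A typical patch is normalized after rescaling and satisfies Eq. (2). By Eq. (15), its excess energy per site in the original units is below 12.4ε.

By Eq. (16) and a union bound, a patch is atypical with probability O(ε¹⁴). Its output vector is polynomial in **J** and nonzero on typical samples, so it is nonzero almost surely. Its excess energy is at most twice the norm of the patch Hamiltonian. By the Cauchy-Schwarz inequality, atypical patches add O(Λε⁷) to the mean error per site.

The bonds between patches add at most 4ε, since 𝔼|J| ≤ 1. The total is at most 17ε for small ε. The bond dimension, receptive field, and inference cost follow from Theorem 3. This proves Theorem 1. ∎

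Because the patches have width O(1/ε), the energy of the output can also be contracted exactly in N exp Õ(ε^{-5/3}) operations.

## VII. The Glass Transition

An energy guarantee does not certify the overlap parameter

$$
Q=\mathbb E_{\mathbf J}\,q,\qquad q=N^{-2}\sum_{a,a'}\langle Z_aZ_{a'}\rangle_{\mathbf J}^2,
$$

so we give no new numerical critical parameters. We can, however, test the reported ones against an exact constraint. The following argument adapts that of Chayes, Chayes, Fisher, and Spencer [17] to Q, and the resulting exponent bound is theirs.

The ground state depends only on **J**/Γ. Let Δ be the number of bonds minus |**J**|². Differentiating the Gaussian density of **J**/Γ gives

$$
\Gamma\,\partial_\Gamma\ln Q=\mathbb E[(q/Q)\Delta].
$$

Since 1/N ≤ q ≤ 1, the ratio q/Q is a probability density bounded by N. Moreover, ln 𝔼e^{±tΔ} ≤ 4Nt² for 0 < t ≤ 1/4. Jensen's inequality therefore gives t|Γ∂_Γ ln Q| ≤ ln N + 4Nt². For L ≥ 3, take t² = (ln N)/(4N) to obtain

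$$
|\Gamma\,\partial_\Gamma\ln Q|\le4L\sqrt{\ln N}.
$$

Suppose that L^{b_q}Q(Γ_C + sL^{-1/ν}, L) converges to a positive, nonconstant function of s, with Γ_C > 0. Its logarithm changes by O(L^{1−1/ν}√(ln L)) between any two fixed values of s, which forces 1/ν ≤ 1. The interval [1.104, 1.151] reported in Ref. [5] should therefore be read as an effective exponent of the sizes and ansatz used there.
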